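\documentclass[11pt, oneside]{amsart}
\usepackage{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\asc}{asc}
\DeclareMathOperator{\Asc}{Asc}
\DeclareMathOperator{\revmaj}{revmaj}
\DeclareMathOperator{\weight}{weight}
\DeclareMathOperator{\arm}{arm}
\DeclareMathOperator{\leg}{leg}
\DeclareMathOperator{\PF}{PF}
\DeclareMathOperator{\LPF}{LPF}
\DeclareMathOperator{\LW}{LW}
\newcommand{\Ht}{\widetilde{H}}
\newcommand{\hh}{\widetilde{h}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
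\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}

\title{Delta and Theta operator expansions by inclusion--exclusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Iraci and Romero expanded $M\Delta_{m_\gamma e_1}\Pi e_\lambda^\ast$ and
$M\Delta_{m_\gamma e_1}\Pi s_\lambda^\ast$, at $t=1$, in the elementary basis, as sums over
$\gamma$-parking functions and lattice $\gamma$-parking functions. We give a short proof of both
formulas, for all $\lambda$ and $\gamma$. A $\gamma$-parking function is a sequence subject to
one inequality between adjacent terms. Inclusion--exclusion over these inequalities shows that
the generating series is a linear combination of the same products that appear on the symmetric
function side. The coefficients need not be computed, because on both sides they are determined
by the trivial case, in which the answer is $e_n$.
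\end{abstract}

\maketitle

\section{Introduction}

The Delta operators $\Delta_F$ of \cite{BGHT} and the Theta operators $\Theta_F$ of \cite{DIV}
link Macdonald polynomials to representation theory and to lattice path enumeration. The first
example is $\Delta_{e_n}e_n=\nabla e_n$. Haiman showed that it is the bigraded Frobenius
characteristic of the diagonal coinvariants \cite{Haiman}, and Carlsson and Mellit proved that
it enumerates labeled Dyck paths \cite{CM}. The Delta conjecture \cite{HRW} extends the
enumeration to $\Delta_{e_k}e_n$. Its rise version was proved in \cite{DM}, with the help of
Theta operators, and in \cite{BHMPS}.

At $t=1$ such formulas often become positive expansions in the elementary basis. Garsia and
Haiman found the one for $\nabla e_n$ \cite{GH}. Romero treated $\Delta_{e_k}e_n$ with a
sign-reversing involution \cite{Romero}, and Hicks and Romero extended that method to other
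Delta operators \cite{HR}. Iraci and Romero \cite{IR} then brought in the Theta operators
through the map
\[
\Xi G=M\Delta_{e_1}\Pi G^\ast,\qquad\text{where } M=(1-q)(1-t)\text{ and } G^\ast=G[X/M].
\]
Their two main results follow; the notation is explained in Sections~\ref{sec:comb}
and~\ref{sec:sym}.

\begin{theorem}[{\cite[Theorem 1.1]{IR}}]\label{thm:e}
Let $\lambda\vdash n\geq1$, let $\gamma$ be any partition, and let $\PF^\gamma_\lambda$ be the
set of $\gamma$-parking functions of content $\lambda$. Then
\[
\left.\Delta_{m_\gamma}\Xi e_\lambda\right\rvert_{t=1}
=\sum_{p\in\PF^\gamma_\lambda}q^{\area(p)}e_{\eta(p)}.
\]
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.2]{IR}}]\label{thm:s}
Let $\lambda\vdash n\geq 1$, let $\gamma$ be any partition, and let $\LPF^\gamma_{\lambda'}$ be
the set of lattice $\gamma$-parking functions whose content is the conjugate of $\lambda$. Then
\[
\left.\Delta_{m_\gamma}\Xi s_\lambda\right\rvert_{t=1}
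=\sum_{p\in\LPF^\gamma_{\lambda'}}q^{\area(p)}e_{\eta(p)}.
\]
\end{theorem}

The proof in \cite{IR} evaluates the Macdonald coefficients at $t=1$ and uses forgotten
symmetric functions to obtain a signed series of labeled column-composition tableaux. An
involution that splits and joins tableaux cancels the negative terms, and two further bijections
carry the fixed points to $\gamma$-parking functions. Bergeron, Haglund, Iraci and Romero
\cite{BHIR} extended this method to more general weights in their study of the super nabla
operator. More recently, other expansions of Theta operators at $t=1$ have been obtained from
Negu\c{t} operators \cite{DIIP} and from a family of derivations \cite{HT}. We know of no proof
of the two theorems along those lines.

Our strategy is to start from the paths. We collect all $\lambda$ and $\gamma$ in one series
for each side of Theorem~\ref{thm:e}. The symmetric function side is a linear combination of
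certain products $\Phi_\mu$, because Macdonald polynomials factor at $t=1$. So is the
combinatorial side, by one application of inclusion--exclusion. Such a combination is determined
by its term with $\lambda=(n)$ and $\gamma=\varnothing$, and this term is $e_n$ on both sides.
The argument needs no forgotten symmetric functions, no evaluation of the Macdonald
coefficients, no involution and no intermediate family of polyominoes. From Macdonald theory it
takes only the three classical facts listed in Section~\ref{sec:sym}, and it uses no result of
\cite{IR} or \cite{BHIR}.

Several of the ideas have earlier sources, the closest being \cite{BHIR}. That paper reads
$\Xi e_\lambda$ and $\Xi s_\lambda$ off one function of two alphabets, gives monomial expansions
in terms of paths with several labels, and identifies the Macdonald coefficients at $t=1$ with
the coefficients of $e_n$ in a multiplicative basis. The signed sum \eqref{eq:signed}, which
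comes at the end of our argument, is essentially the one from which \cite{IR} and \cite{BHIR}
begin. Inclusion--exclusion over adjacent pairs of letters underlies the reciprocity theorem of
Fr\"oberg \cite{Froberg}, Carlitz, Scoville and Vaughan \cite{CSV}, and Gessel \cite{Gessel}.
Inversion formulas of this type were applied to tuples of permutations and to polyominoes in
\cite{BV,FR1,FR2}. Our contribution is the observation that this principle applies directly to
$\gamma$-parking functions, and that the trivial case then settles all the others.

\section{Combinatorial definitions}\label{sec:comb}

The objects of this section are those of \cite{IR}. Throughout, $n\geq1$. We write
$\N=\{0,1,2,\dots\}$ and $\N_+=\{1,2,\dots\}$, and $\chi(A)$ is $1$ or $0$ according as the
statement $A$ is true or false.

\subsection{Words}

For a word $w\in\N^k$ and $1\leq i<k$, put $\asc_i(w)=\chi(w_i<w_{i+1})$. We set
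\[
|w|=\sum_{i=1}^k w_i,\qquad \Asc(w)=\{i\mid \asc_i(w)=1\},\qquad
\revmaj(w)=\sum_{i=1}^{k-1}(k-i)\asc_i(w).
\]
Given variables $x_j$, we abbreviate $x_{w_1}\cdots x_{w_k}$ to $x_w$. A word in $\N_+^k$ has
\emph{content} $\lambda$ if each $j$ occurs in it $\lambda_j$ times. It is a \emph{lattice word}
if, for each $j \geq 1$, no prefix contains more letters $j+1$ than letters $j$. The lattice
words of content $\lambda$ form the set $\LW(\lambda)$. Finally, $R_n(\gamma)$ denotes the set
of words in $\N^n$ whose nonzero letters rearrange to the partition $\gamma$.

\subsection{\texorpdfstring{$\gamma$}{gamma}-Dyck paths}

Let $P$ and $Q$ be paths from $(0,0)$ to $(m,n)$ with unit North and East steps $N$ and $E$.
They form a \emph{parallelogram polyomino} if $P$ stays strictly above $Q$ away from the two
endpoints. Its \emph{area} is the number of cells between $P$ and $Q$, minus $m+n-1$.

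\begin{definition}
A \emph{$\gamma$-Dyck path} of size $n$ is a parallelogram polyomino $(P,Q)$, of width
$|\gamma|+n+1$ and height $n$, in which
\[
Q=E\,E^{l_1+1}N\,E^{l_2+1}N\cdots E^{l_n+1}N\qquad\text{for some } l\in R_n(\gamma).
\]
A \emph{labeled $\gamma$-Dyck path} $p=(P,Q,w)$ also carries a word $w\in\N_+^n$, written on the
North steps of $P$ from bottom to top, such that $w_i<w_{i+1}$ whenever North steps $i$ and
$i+1$ are consecutive steps of $P$. Those for which $w$ has content $\lambda$ are the
\emph{$\gamma$-parking functions of content $\lambda$} and form the set $\PF^\gamma_\lambda$.
Those with $w\in\LW(\lambda)$ are called \emph{lattice} $\gamma$-parking functions and form the
set $\LPF^\gamma_\lambda$.
\end{definition}

\begin{definition}
Given $p=(P,Q,w)$, delete from $P$ the East step that follows North step $i$, for each
$i\notin\Asc(w)$, and call the result $\overline P$. The lengths of the maximal vertical runs of
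$\overline P$, from bottom to top, form the \emph{$e$-composition} $\eta(p)$.
\end{definition}

\subsection{Area words}

As with ordinary Dyck paths, it is convenient to record the area row by row. Let $P_i$ and $Q_i$
be the abscissas of the $i$th North steps of $P$ and $Q$, and put $Q_0=1$, so that
$Q_i=Q_{i-1}+l_i+1$. The \emph{area word} $a$ of $p$ is given by $a_i=Q_{i-1}-P_i-1$.

\begin{lemma}\label{lem:areaword}
The labeled $\gamma$-Dyck paths $p$ of size $n$ correspond bijectively to the triples
$(a,l,w)\in\N^n\times R_n(\gamma)\times\N_+^n$ such that $a_1=0$ and
\begin{equation}\label{eq:step}
a_{i+1}\leq a_i+l_i+\asc_i(w)\qquad\text{for }1\leq i<n.
\end{equation}
We have $\area(p)=|a|$. North steps $i$ and $i+1$ lie in the same vertical run of
$\overline P$ if and only if \eqref{eq:step} is an equality at $i$.
\end{lemma}

\begin{proof}
The words $l$ and $a$ determine the numbers $Q_i$ and $P_i$, and conversely. For $0<i<n$, the
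two paths meet the line $y=i$ in the intervals $[P_i,P_{i+1}]$ and $[Q_i,Q_{i+1}]$. Hence $P$
stays strictly above $Q$ exactly when $P_1=0$ and $P_{i+1}<Q_i$ for these $i$, that is, when
$a_1=0$ and $a\in\N^n$. The $P_i$ describe a path that admits the labels $w$ exactly when the
numbers
\[
P_{i+1}-P_i-\chi(i\notin\Asc(w))=a_i+l_i+\asc_i(w)-a_{i+1}
\]
are nonnegative, which is \eqref{eq:step}. These numbers also count the East steps of
$\overline P$ on the lines $y=i$, which gives the last claim. Row $i$ of the polyomino has
$Q_i-P_i=a_i+l_i+2$ cells, so $\area(p)=(|a|+|\gamma|+2n)-(|\gamma|+2n)=|a|$.
\end{proof}

\begin{figure}[!ht]
\centering
\begin{tikzpicture}[scale=.7]
\fill[yellow!50] (0,1) rectangle (2,2);
\fill[yellow!50] (1,2) rectangle (3,3);
\fill[yellow!50] (4,3) rectangle (6,4);
\draw[gray!60, thin] (0,0) grid (8,4);
\draw[red, line width=1.6pt] (0,0)--(0,2)--(1,2)--(1,3)--(4,3)--(4,4)--(8,4);
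\draw[green!60!black, line width=1.6pt]
  (0,0)--(3,0)--(3,1)--(4,1)--(4,2)--(7,2)--(7,3)--(8,3)--(8,4);
\node at (.5,.5) {$1$};
\node at (.5,1.5) {$3$};
\node at (1.5,2.5) {$2$};
\node at (4.5,3.5) {$2$};
\end{tikzpicture}
\caption{A labeled $(2,1)$-Dyck path, with $a_i$ cells shaded in row $i$}
\label{fig:path}
\end{figure}

\begin{example}
The path in Figure~\ref{fig:path} has $a=(0,2,2,2)$, $l=(1,0,2,0)$ and $w=(1,3,2,2)$. Its area
is $6$. Inequality \eqref{eq:step} is an equality for $i=1,2$ and is strict for $i=3$, so
$\eta(p)=(3,1)$.
\end{example}

\section{Symmetric function preliminaries}\label{sec:sym}

We follow \cite{Macdonald,Stanley} for the classical bases and \cite{BGHT} for plethystic
notation and the modified Macdonald polynomials $\Ht_\mu$. The cells of a partition $\mu$ are
the pairs $(i,j)\in\N^2$ with $i<\mu_{j+1}$. Put
\begin{gather*}
B_\mu=\sum_{(i,j)\in\mu}q^it^j,\qquad
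\Pi_\mu=\prod_{(i,j)\in\mu\setminus\{(0,0)\}}(1-q^it^j),\\
w_\mu=\prod_{c\in\mu}\bigl(q^{\arm(c)}-t^{\leg(c)+1}\bigr)\bigl(t^{\leg(c)}-q^{\arm(c)+1}\bigr).
\end{gather*}
The linear operators $\Delta_F$ and $\Pi$ are defined by $\Delta_F\Ht_\mu=F[B_\mu]\Ht_\mu$ and
$\Pi\Ht_\mu=\Pi_\mu\Ht_\mu$. With $(q;q)_k=(1-q)(1-q^2)\cdots(1-q^k)$, we also set
\[
\hh_k[X]=(q;q)_k\,h_k\left[\frac{X}{1-q}\right]\qquad\text{and}\qquad
\hh_\mu=\hh_{\mu_1}\hh_{\mu_2}\cdots.
\]
The substitution $X\mapsto X/(1-q)$ is invertible, so the $\hh_\mu$ form a basis of the
symmetric functions over $\Q(q)$.

We need three classical facts. The first is the Macdonald--Cauchy identity \cite{GH,GHT},
\begin{equation}\label{eq:cauchy}
e_n\left[\frac{XY}{M}\right]=\sum_{\mu\vdash n}\frac{\Ht_\mu[X]\,\Ht_\mu[Y]}{w_\mu}.
\end{equation}
The second is its special case $Y=M$, in which $\Ht_\mu[M]=MB_\mu\Pi_\mu$ \cite{GH}:
\begin{equation}\label{eq:en}
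e_n=\sum_{\mu\vdash n}\frac{MB_\mu\Pi_\mu}{w_\mu}\,\Ht_\mu.
\end{equation}
The third is that the monomial coefficients of $\Ht_\mu$ are polynomials in $q$ and $t$
\cite{HHL}, and that
\begin{equation}\label{eq:factor}
\Ht_\mu\big\rvert_{t=1}=\hh_\mu;
\end{equation}
see \cite[Chapter VI, \S8]{Macdonald} or \cite[(2.4)]{BGHT}.

The next lemma is also classical, and goes back to MacMahon. We include its proof.

\begin{lemma}\label{lem:gaps}
For $k\geq1$ and $d_1,\dots,d_{k-1}\in\N$, we have
\begin{equation}\label{eq:gaps}
\sum_{\substack{a\in\N^k\\ a_{i+1}\geq a_i+d_i\text{ for all }i}}q^{|a|}
=\frac{q^{\sum_i(k-i)d_i}}{(q;q)_k},
\end{equation}
and restricting the sum to $a_1=0$ multiplies it by $1-q^k$. Moreover,
\begin{equation}\label{eq:macmahon}
\hh_k[X]=\sum_{v\in\N_+^k}q^{\revmaj(v)}x_v.
\end{equation}
\end{lemma}

\begin{proof}
The numbers $b_0=a_1$ and $b_i=a_{i+1}-a_i-d_i$ range freely over $\N$, and
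$|a|=kb_0+\sum_{i=1}^{k-1}(k-i)(b_i+d_i)$. Summing the geometric series gives \eqref{eq:gaps},
with $b_0$ contributing the factor $1/(1-q^k)$.

Next, $h_k[X/(1-q)]$ is a sum over multisets of $k$ pairs $(a_i,v_i)\in\N\times\N_+$, each pair
having weight $q^{a_i}x_{v_i}$. List the pairs by increasing $a_i$, breaking ties by decreasing
$v_i$. The resulting lists are those with $a_{i+1}\geq a_i+\asc_i(v)$ for all $i$. Now apply
\eqref{eq:gaps} for each $v$.
\end{proof}

\section{A generating series and its specialization}\label{sec:alg}

We record $\lambda$ with a second alphabet $Y=y_1+y_2+\cdots$, and $\gamma$ with further
variables $u_1,u_2,\dots$. Put $u_0=1$ and $U(z)=\sum_{j\geq0}u_jz^j$. By the definition of the
monomial symmetric functions,
\begin{equation}\label{eq:U}
U(z_1)\cdots U(z_n)=\sum_\gamma u_\gamma\,m_\gamma(z_1,\dots,z_n).
\end{equation}
All series below are formal power series in the variables $x_j$, $y_j$, $u_j$ ($j \geq 1$) with
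coefficients in $\Q((q))\supseteq\Q(q)$. Define
\[
\Phi_k=\hh_k[X]\,\hh_k[Y]\,U(1)U(q)\cdots U(q^{k-1})\qquad\text{and}\qquad
\Phi_\mu=\Phi_{\mu_1}\Phi_{\mu_2}\cdots.
\]

\begin{proposition}\label{prop:alg}
For $\lambda\vdash n$, the functions $\Delta_{m_\gamma}\Xi e_\lambda$ and
$\Delta_{m_\gamma}\Xi s_\lambda$ have no pole at $t=1$. The series
\[
\cA_n\coloneqq\sum_\gamma\sum_{\lambda\vdash n}u_\gamma\,m_\lambda[Y]
\left.\Delta_{m_\gamma}\Xi e_\lambda\right\rvert_{t=1}
=\sum_\gamma\sum_{\lambda\vdash n}u_\gamma\,s_{\lambda'}[Y]
\left.\Delta_{m_\gamma}\Xi s_\lambda\right\rvert_{t=1}
\]
equals $\sum_{\mu\vdash n}c_\mu\Phi_\mu$, where the $c_\mu\in\Q(q)$ are the unique scalars with
$e_n=\sum_{\mu\vdash n}c_\mu\hh_\mu$.
\end{proposition}

\begin{proof}
By \eqref{eq:factor}, the $\Ht_\mu$ are still a basis at $t=1$. Cramer's rule therefore shows
that the coefficients $MB_\mu\Pi_\mu/w_\mu$ in \eqref{eq:en} have no pole there, and setting
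$t=1$ in \eqref{eq:en} shows that they specialize to $c_\mu$.

By the dual Cauchy identity, the left side of \eqref{eq:cauchy} equals both
$\sum_\lambda e_\lambda^\ast\,m_\lambda[Y]$ and $\sum_\lambda s_\lambda^\ast\,s_{\lambda'}[Y]$.
Applying $M\Delta_{m_\gamma}\Delta_{e_1}\Pi$ in the alphabet $X$ gives
\[
\sum_{\lambda\vdash n}m_\lambda[Y]\,\Delta_{m_\gamma}\Xi e_\lambda
=\sum_{\lambda\vdash n}s_{\lambda'}[Y]\,\Delta_{m_\gamma}\Xi s_\lambda
=\sum_{\mu\vdash n}\frac{MB_\mu\Pi_\mu}{w_\mu}\,m_\gamma[B_\mu]\,\Ht_\mu[X]\,\Ht_\mu[Y].
\]
The right side has no pole at $t=1$, which proves the first claim. At $t=1$, a row of $\mu$ of
length $k$ contributes the monomials $1,q,\dots,q^{k-1}$ to $B_\mu$. So if we set $t=1$,
multiply by $u_\gamma$ and sum over $\gamma$, then \eqref{eq:factor} and \eqref{eq:U} turn the
term indexed by $\mu$ into $c_\mu\Phi_\mu$.
\end{proof}

\section{Combinatorial expansions}\label{sec:main}

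The combinatorial counterpart of $\cA_n$ is
\[
\cC_n\coloneqq\sum_\gamma u_\gamma\sum_{p=(P,Q,w)}q^{\area(p)}\,e_{\eta(p)}[X]\,y_w,
\]
where the inner sum runs over all labeled $\gamma$-Dyck paths of size $n$. We expand it into
monomials with the help of one more word.

\begin{definition}
An \emph{array} of length $k$ is a quadruple $T=(a,l,v,w)$ with $a,l\in\N^k$ and
$v,w\in\N_+^k$. We set $\weight(T)=q^{|a|}u_l\,x_v\,y_w$. An index $1\leq i<k$ is a \emph{jump}
of $T$ if
\[
a_{i+1}\geq a_i+l_i+\asc_i(v)+\asc_i(w).
\]
The array is \emph{steep} if all of $1,\dots,k-1$ are jumps.
\end{definition}

Only finitely many arrays of a given length have a given weight, so we may sum the weights of
any set of them. The next two lemmas count the arrays with no jumps and the arrays with only
jumps.

\begin{lemma}\label{lem:nojumps}
The series $\cC_n$ is the total weight of the arrays of length $n$ with $a_1=0$ and no jumps.
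\end{lemma}

\begin{proof}
Encode $p$ by $(a,l,w)$ as in Lemma~\ref{lem:areaword}. As $\gamma$ varies, $l$ runs over
$\N^n$, and $u_l=u_\gamma$. The function $e_{\eta(p)}[X]$ is the sum of $x_v$ over the words
$v\in\N_+^n$ that increase strictly along the vertical runs of $\overline P$. So we require
\eqref{eq:step} at every $i$, and $\asc_i(v)=1$ wherever \eqref{eq:step} is an equality.
Together, these two conditions say that $a_{i+1}<a_i+l_i+\asc_i(v)+\asc_i(w)$.
\end{proof}

\begin{lemma}\label{lem:steep}
The steep arrays of length $k$ have total weight $\Phi_k/(q;q)_k$. Those with $a_1=0$ have total
weight $(1-q^k)\Phi_k/(q;q)_k$.
\end{lemma}

\begin{proof}
Fix $l$, $v$ and $w$, and sum over $a$ using \eqref{eq:gaps} with
$d_i=l_i+\asc_i(v)+\asc_i(w)$. The result is
\[
\frac{1}{(q;q)_k}\cdot q^{\revmaj(v)}x_v\cdot q^{\revmaj(w)}y_w\cdot
\prod_{i=1}^k u_{l_i}q^{(k-i)l_i},
\]
with an extra factor $1-q^k$ if we impose $a_1=0$. By \eqref{eq:macmahon}, the sums over $v$ and
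$w$ give $\hh_k[X]$ and $\hh_k[Y]$. The sum over $l_i$ gives $U(q^{k-i})$.
\end{proof}

\begin{theorem}\label{thm:master}
For every $n\geq1$, we have $\cA_n=\cC_n$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:nojumps} and inclusion--exclusion,
\[
\cC_n=\sum_{S\subseteq\{1,\dots,n-1\}}(-1)^{\#S}\sum_T\weight(T),
\]
where $T$ runs over the arrays of length $n$ with $a_1=0$ in which every element of $S$ is a
jump. Cut $T$ between positions $i$ and $i+1$ for each $i\notin S$. The lengths of the pieces
form a composition $\beta\vDash n$ with $\ell(\beta)=n-\#S$ parts, and each composition arises
from exactly one $S$. The conditions on $T$ say that each piece is steep and that the first has
$a_1=0$; no condition links two pieces. By Lemma~\ref{lem:steep},
\begin{equation}\label{eq:signed}
\cC_n=\sum_{\beta\vDash n}(-1)^{n-\ell(\beta)}(1-q^{\beta_1})
\prod_{i=1}^{\ell(\beta)}\frac{\Phi_{\beta_i}}{(q;q)_{\beta_i}}.
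\end{equation}
All we need from this formula is that $\cC_n=\sum_{\mu\vdash n}c'_\mu\Phi_\mu$ for some scalars
$c'_\mu\in\Q(q)$.

Now set $y_1=1$ and $y_2=y_3=\cdots=u_1=u_2=\cdots=0$. Since $\hh_k[1]=1$ by
\eqref{eq:macmahon}, each $\Phi_\mu$ becomes $\hh_\mu[X]$. In $\cC_n$, only the paths with
$l=(0,\dots,0)$ and $w=(1,\dots,1)$ survive. For these, \eqref{eq:step} forces $a=(0,\dots,0)$,
with equality at every $i$. So there is one such path, and it contributes $e_n[X]$. Thus
$e_n=\sum_\mu c'_\mu\hh_\mu$, which means that $c'_\mu=c_\mu$. Proposition~\ref{prop:alg} gives
$\cC_n=\cA_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:e}]
Take the coefficient of $u_\gamma\,y_1^{\lambda_1}y_2^{\lambda_2}\cdots$ in $\cA_n=\cC_n$.
\end{proof}

\begin{example}
For $n=2$, formula \eqref{eq:signed} reads $\cC_2=(\Phi_1^2-\Phi_2)/(1-q)$. We have $\hh_1=e_1$
and $\hh_2=e_{11}-(1-q)e_2=m_2+(1+q)m_{11}$, so the coefficient of $u_1y_1y_2$ is
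\[
\frac{4e_{11}-(1+q)^2\bigl(e_{11}-(1-q)e_2\bigr)}{1-q}=(3+q)e_{11}+(1+q)^2e_2.
\]
On the other hand, in $\PF^{(1)}_{(1,1)}$ there are four choices of $(l,w)$, for which the bound
$l_1+\asc_1(w)$ on $a_2$ equals $2$, $1$, $1$ and $0$. They contribute
$\bigl((1+q)e_{11}+q^2e_2\bigr)+2(e_{11}+qe_2)+e_2$, which is the same function.
\end{example}

\section{Applications to Schur functions}\label{sec:schur}

Theorem~\ref{thm:s} is the same identity read in the Schur basis of $Y$. The translation is a
standard consequence of Young's rule (compare \cite[Sections 7.19 and 7.23]{Stanley}).

\begin{lemma}\label{lem:lattice}
For every function $f$ from the subsets of $\{1,\dots,n-1\}$ to a $\Q$-vector space,
\[
\sum_{w\in\N_+^n}f(\Asc(w))\,y_w=\sum_{\lambda\vdash n}s_\lambda[Y]\sum_{w\in\LW(\lambda)}f(\Asc(w)).
\]
\end{lemma}

\begin{proof}
By linearity and triangularity, it suffices to treat $f(A)=\chi(A\subseteq S)$ for a fixed set
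$S$. Cut each word after the positions in $S$, into blocks of lengths $\beta_1,\beta_2,\dots$.
Then $\Asc(w)\subseteq S$ means that every block is weakly decreasing, so the left side is
$h_\beta[Y]$.

Given such a word $w$ of content $\lambda$, put an entry $j$ in row $i$ of the diagram of
$\lambda$ for each letter $i$ in block $j$, and sort each row. This is a bijection onto the
fillings of content $\beta$ with weakly increasing rows. Within a block, the letters $i+1$
precede the letters $i$. Hence $w$ is a lattice word if and only if, for all $i$ and $j$, the
number of entries $\leq j$ in row $i+1$ is at most the number of entries $<j$ in row $i$. This
says that the columns increase strictly. The right side is therefore
$\sum_\lambda K_{\lambda\beta}\,s_\lambda[Y]$, with $K_{\lambda\beta}$ the Kostka number, and
this is $h_\beta[Y]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:s}]
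Fix $\gamma$. By Lemma~\ref{lem:areaword}, the sum of $q^{\area(p)}e_{\eta(p)}$ over the labeled
$\gamma$-Dyck paths with a given word $w$ depends only on $\Asc(w)$. By Lemma~\ref{lem:lattice},
the coefficient of $u_\gamma\,s_{\lambda'}[Y]$ in $\cC_n$ is then
$\sum_{p\in\LPF^\gamma_{\lambda'}}q^{\area(p)}e_{\eta(p)}$. Its coefficient in $\cA_n$ is
$\left.\Delta_{m_\gamma}\Xi s_\lambda\right\rvert_{t=1}$, and Theorem~\ref{thm:master} says that
the two agree.
\end{proof}

\begin{example}
Let $\lambda=(2,1)$ and $\gamma=\varnothing$. The lattice word $112$ admits the area words $000$
and $001$, and $121$ admits $000$, $010$ and $011$. Hence
\[
\left.\Xi s_{21}\right\rvert_{t=1}=(e_{21}+qe_3)+(e_{21}+qe_{21}+q^2e_3)=(2+q)e_{21}+(q+q^2)e_3.
\]
\end{example}

\section{Special cases}

The proofs are complete. We point out three consequences that connect them with earlier work.

\subsection{Theta operators}
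On symmetric functions of positive degree, $\Theta_G=\Pi G^\ast\Pi^{-1}$. For partitions $\nu$
and $\rho\neq\varnothing$, it follows that
\[
M\Delta_{m_\gamma e_1}\Theta_{e_\nu}\Pi e_\rho^\ast=\Delta_{m_\gamma}\Xi(e_\nu e_\rho).
\]
So Theorem~\ref{thm:e} expands the left side at $t=1$, as in \cite{IR}.

\subsection{The nabla operator}
Take $\lambda=(n)$ and $\gamma=(1^n)$. Then \eqref{eq:step} reads $a_{i+1}\leq a_i+1$, which
describes the area words of ordinary Dyck paths. Theorem~\ref{thm:e} becomes the formula of
Garsia and Haiman \cite{GH} for $\nabla e_n$ at $t=1$.

\subsection{A quotient formula}
Put $\Phi_0=1$ and $J(z)=\sum_{k\geq0}(-z)^k\Phi_k/(q;q)_k$. Summing \eqref{eq:signed} over $n$
gives
\[
1+\sum_{n\geq1}\cA_nz^n=\frac{J(qz)}{J(z)}.
\]
This is a labeled analogue of the quotients of $q$-Bessel functions that count parallelogram
polyominoes by area \cite{DF,BV}.

\section{Concluding remarks}

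Nothing in Section~\ref{sec:main} depends on there being exactly two words of labels. With
$r\geq1$ words $w^1,\dots,w^r$ and as many alphabets $Y^1,\dots,Y^r$, the same argument gives
\[
\left.\sum_{\mu\vdash n}\frac{MB_\mu\Pi_\mu}{w_\mu}\prod_{j=1}^r\Ht_\mu[Y^j]\right\rvert_{t=1}
=\sum q^{|a|}\prod_{j=1}^r y^j_{w^j},
\]
where the sum on the right is over $a\in\N^n$ and $w^1,\dots,w^r\in\N_+^n$ with $a_1=0$ and
$a_{i+1}<a_i+\sum_j\asc_i(w^j)$ for all $i$. The left side is the iterated super nabla operator
applied to $e_n$, which was first expanded in \cite{BHIR}.

The proof does depend on the factorization \eqref{eq:factor}, which fails for general $t$. It
says nothing about the $e$-positivity conjectures of \cite{IR}, in which $t$ is not specialized.

\end{document}
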